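\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ab}{\mathrm{Z}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Eigen}{Eigen}

\begin{document}

\title[A short proof of spectral regularization]{A short proof of spectral regularization in quadratic Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

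\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy showed, using nilspace theory, that the quadratically structured part of a function on a finite abelian group can be obtained by projecting onto the leading eigenvectors of an explicit matrix. We give a short proof of their theorem using only Fourier analysis and linear algebra. The proof gives explicit bounds, and it needs the function to be bounded only in $L^2$. The same method yields their companion theorem on individual eigenvectors and quadratic characters.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A basic task in higher-order Fourier analysis, the theory that grew out of Gowers's proof of Szemer\'edi's theorem \cite{G}, is to split a function into a structured part and a part with small uniformity norm. Such decompositions exist for rather general reasons \cite{G2}. Computing them is harder, and the first algorithms in the quadratic case, due to Tulsiani and Wolf \cite{TW}, were iterative and specific to vector spaces over finite fields.

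Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} found a direct procedure that works on every finite abelian group. One shrinks the Fourier coefficients of the multiplicative derivatives of $f$, assembles the results into a matrix, and projects $f$ onto the leading eigenvectors of this matrix. Although the procedure is elementary, its justification in \cite{CGS} is deep. It starts from the nilspace regularity theorem of \cite{CS}, develops a theory of nilspace characters, and uses them to describe the matrix up to a small error.

In this paper we prove the main theorem of \cite{CGS} without nilspaces, and without any inverse theorem or limit object. In place of a description of the matrix, we use one inequality between the $U^3$-norm and eigenvalues. The proof occupies Sections \ref{sec:basics} and \ref{sec:reg}. Section \ref{sec:char} treats the companion theorem on quadratic characters.

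\subsection{Outline of the approach}\hfill\smallskip\\
Throughout, $\ab$ is a finite abelian group and $\mb{C}^{\ab}$ carries the inner product $\langle u,v\rangle=\mb{E}_{x}u(x)\ol{v(x)}$, with norm $\|\cdot\|_2$. A \emph{$\ab$-matrix} $M\in\mb{C}^{\ab\times\ab}$ acts by $Mu(x)=\mb{E}_yM(x,y)u(y)$. Products, traces, eigenvalues and the identity $I$ all refer to this action. We write $u\otimes\ol v$ for the matrix with entries $u(x)\ol{v(y)}$.

For $\eps>0$, the \emph{Fourier denoising operator} $K_\eps$ of \cite{CGS} keeps the argument of each Fourier coefficient $\wh u(\chi)=\langle u,\chi\rangle$ and replaces its modulus $a$ by $(a-\eps)_+=\max(a-\eps,0)$. The matrix $\mc{K}_\eps(M)$ is obtained by applying $K_\eps$ to each diagonal $x\mapsto M(x+t,x)$ of $M$. The diagonals of $f\otimes\ol f$ are the derivatives $\Delta_tf(x)=f(x+t)\ol{f(x)}$.

Thus $f\otimes\ol f=\mc{K}_\eps(f\otimes\ol f)+E$, where the diagonals of $E$ have uniformly small Fourier coefficients. Our main step, Proposition \ref{prop:key}, concerns any splitting $r\otimes\ol r=B+E$ with an error of this kind. It says that if the eigenvalues of $B$ are at most $\lambda$, then $\|r\|_{U^3}^8$ is at most about $\lambda^2\|B\|_2^2$. It is proved by evaluating the quadratic form of $r\otimes\ol r$ at two vectors.

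We apply this with $r=Sf$, where $S$ is a polynomial in $\mc{K}_\eps(f\otimes\ol f)$ that nearly annihilates the eigenvectors with eigenvalue at least $\rho$. Then $\lambda$ and $\|B\|_2^2$ are both at most about $\rho$, which gives the exponent $3/8$ below. Multiplication by $S$ enlarges the Fourier coefficients of $E$, and we compensate for this by choosing $\eps$ with the pigeonhole principle.

\subsection{Main results}\hfill\smallskip\\
The two Gowers norms that we need are given by $\|u\|_{U^2}^4=\sum_\chi|\wh u(\chi)|^4$ and $\|u\|_{U^3}^8=\mb{E}_t\|\Delta_tu\|_{U^2}^4$. Their duals are $\|u\|_{U^k}^*=\sup\{|\langle u,g\rangle|:\|g\|_{U^k}\le1\}$. For a self-adjoint $\ab$-matrix $M$, let $\Spec_\rho(M)$ be the multiset of its eigenvalues that are at least $\rho$, and let $\Eigen_\rho(M)$ be the sum of the corresponding eigenspaces.

\begin{theorem}[Spectral $U^3$-regularization]\label{thm:reg}
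Let $\rho_0\in(0,1)$ and $\eps_0=\exp(-\exp(C\rho_0^{-7}))$, where $C$ is a sufficiently large absolute constant. For every finite abelian group $\ab$ and every $f:\ab\to\mb{C}$ with $\|f\|_2\le1$, there are $\rho\in[\rho_0/2,\rho_0]$ and $\eps\in[\eps_0,1]$ such that the orthogonal projection $f_\reg$ of $f$ onto $\Eigen_\rho\big(\mc{K}_\eps(f\otimes\ol f)\big)$ satisfies
\begin{equation}\label{eq:main}
\|f-f_\reg\|_{U^3}\le2\rho^{3/8}\qquad\text{and}\qquad\|f_\reg\|_{U^3}^*\le\rho^{-1}\eps^{-1/2}.
\end{equation}
In particular $\|f_\reg\|_{U^3}^*=O_\rho(1)$.
\end{theorem}

\noindent This contains \cite[Theorem 1.1]{CGS}.\footnote{We use the numbering of the arXiv version. The introduction of \cite{CGS} formally allows $\rho_0=0$, but its results are proved for $\rho_0>0$; see \cite[Theorems 7.12 and 7.15]{CGS}.} There $f$ is assumed to be 1-bounded, $\eps_0$ is not explicit, and the second conclusion is that $\|f_\reg-h\|_2\le\rho$ for some $h$ with $\|h\|_{U^3}^*=O_\rho(1)$. Here one can take $h=f_\reg$.

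Following \cite{CGS}, we call $g$ a \emph{quadratic character} of complexity $R$ and precision $\delta$ if $\|g\|_2\le1$ and for every $t\in\ab$ there is $g_t$ with $\|\Delta_tg-g_t\|_2\le\delta$ and $\|g_t\|_{U^2}^*\le R$. A multiset is \emph{$\delta$-separated} if its elements have multiplicity one and differ pairwise by at least $\delta$.

\begin{theorem}\label{thm:char}
For each $\rho_0\in(0,1/10]$ there is $\eps_0>0$ with the following property. For every finite abelian group $\ab$ and every 1-bounded $f:\ab\to\mb{C}$, there are $\rho\in[\rho_0/2,\rho_0]$ and $\eps\in[\eps_0,1]$ for which both \eqref{eq:main} and the next statement hold.

Let $A=\mc{K}_\eps(f\otimes\ol f)$, let $h\in\Eigen_\rho(A)$ with $\|h\|_2\le1$, and let $H=\mc{K}_\eps(h\otimes\ol h)$. Suppose that $\Spec_{\rho^7}(H)$ is $\rho^7$-separated and that $|\Spec_{\rho^7}(H)|=|\Spec_\rho(A)|$. Then every unit eigenvector $v$ of $H$ with eigenvalue at least $\rho^7$ is a quadratic character of complexity $O_\rho(1)$ and precision $\rho$, and $|\langle f,v\rangle|\ge\sqrt{\rho/2}$.
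\end{theorem}

\noindent This contains \cite[Theorem 1.6]{CGS}, which provides such a quadratic character $g$ with $\|v-g\|_2\le56\rho^{7/2}$ and $|\langle f,g\rangle|\ge\sqrt{\rho/4}$. Here one can take $g=v$.

\begin{remark}
On the way to these two theorems, \cite[Sections 5--7]{CGS} also relates the eigenvectors to nilspace characters. We neither use nor reprove that additional algebraic information.
\end{remark}

\subsection{Connection with earlier work}\hfill\smallskip\\
The spectral method originates in Szegedy's work on ultraproduct groups \cite{S2}. There the analogue of $\mc{K}_\eps(f\otimes\ol f)$ is diagonalized using the decomposition into rank-one modules from \cite{S1}. For the finite statements above we know of no earlier proof other than that of \cite{CGS}. From the elementary part of that paper we borrow the idea of approximating spectral projections by polynomials, and of controlling these with a Wiener-type norm \cite[Subsections 2.5 and 3.1]{CGS}. The simple properties of $K_\eps$ that we use are also essentially found there, and we include their proofs.

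The Fourier transform of operators is classical, and Lemma \ref{lem:conj} is a form of Werner's convolution theorem \cite{W} (see \cite{FG} for general abelian groups). A link between the $U^3$-norm and phase space was suggested by Green and Tao \cite{GT}, and has been developed through Weyl operators in \cite{AD,CBADG}. The role of $L^2$ as the natural space for this norm appears in \cite{ET}. Pigeonholing over rapidly decreasing scales is the usual device behind strong regularity lemmas \cite{AFKS,S3}. What we believe to be new is Proposition \ref{prop:key}, and the observation that with it these tools suffice.

\section{Basic notions}\label{sec:basics}

\noindent In this section we set up Fourier analysis for $\ab$-matrices. We write $\langle M,N\rangle=\mb{E}_{x,y}M(x,y)\ol{N(x,y)}=\tr(MN^*)$, with norm $\|M\|_2$, so that $\langle M,u\otimes\ol v\rangle=\langle Mv,u\rangle$. The operator norm satisfies $\|M\|_\op\le\|M\|_2$ and $\|MN\|_2,\|NM\|_2\le\|M\|_\op\|N\|_2$. For self-adjoint matrices, $M\le N$ means that $N-M$ is positive semidefinite.

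\subsection{The Fourier transform of a $\ab$-matrix}\hfill

\begin{defn}
We give the group $\ab\times\wh\ab$ the measure in which each point has mass $1/|\ab|$, so that $\int\phi(w)\ud w=\mb{E}_t\sum_\chi\phi(t,\chi)$. Norms $\|\phi\|_p$ of functions on this group refer to this measure. For $w=(t,\chi)$, the \emph{Weyl operator} $W_w$ and the \emph{Fourier transform} of a $\ab$-matrix $M$ are given by
\[
W_wu(x)=\ol{\chi(x)}\,u(x+t),\qquad\wh M(w)=\tr(W_wM)=\mb{E}_xM(x+t,x)\ol{\chi(x)}.
\]
\end{defn}

\noindent The operators $W_w$ are unitary, and for $z=(s,\psi)$ and $w=(t,\chi)$ we have
\begin{equation}\label{eq:weyl}
W_zW_w=\ol{\chi(s)}\,W_{z+w}.
\end{equation}
In particular $W_w^*$ is a unimodular multiple of $W_{-w}$. Parseval's identity on each diagonal gives the first of the formulas
\begin{equation}\label{eq:parseval}
\langle M,N\rangle=\int\wh M(w)\ol{\wh N(w)}\ud w,\qquad M=\int\wh M(w)W_w^*\ud w,
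\end{equation}
and the second follows because $\wh N(w)=\langle N,W_w^*\rangle$. The Fourier transform of $u\otimes\ol v$ is $w\mapsto\langle W_wu,v\rangle$. Hence
\begin{equation}\label{eq:U3}
\int|\langle W_wu,v\rangle|^2\ud w=\|u\|_2^2\|v\|_2^2,\qquad\|u\|_{U^3}^8=\int|\langle W_wu,u\rangle|^4\ud w\le\|u\|_2^8.
\end{equation}
By \eqref{eq:weyl}, multiplying $N$ on either side by $W_w^*$ only translates the function $|\wh N|$. Expanding $M$ as in \eqref{eq:parseval}, we deduce that for $1\le p\le\infty$,
\begin{equation}\label{eq:young}
\|\wh{MN}\|_p,\ \|\wh{NM}\|_p\le\|\wh M\|_1\|\wh N\|_p.
\end{equation}
Note also that $\wh I=|\ab|1_{\{0\}}$, so $\|\wh I\|_1=1$.

The next lemma says that if $\wh E$ is uniformly small, then most conjugates of $E$ by Weyl operators are negligible on any given pair of vectors.

\begin{lemma}\label{lem:conj}
For every $\ab$-matrix $E$ and all $u,v\in\mb{C}^{\ab}$,
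\[
\int|\langle EW_wu,W_wv\rangle|^2\ud w=\int|\wh E(z)|^2\,|\langle W_zv,u\rangle|^2\ud z\le\|\wh E\|_\infty^2\|u\|_2^2\|v\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $w=(t,\chi)$ and $z=(s,\psi)$. By \eqref{eq:parseval} and \eqref{eq:weyl},
\[
\langle EW_wu,W_wv\rangle=\int\wh E(z)\langle W_wu,W_zW_wv\rangle\ud z=\frac1{|\ab|}\sum_z\wh E(z)\langle u,W_zv\rangle\,\chi(s)\ol{\psi(t)}.
\]
As $z$ varies, the functions $w\mapsto\chi(s)\ol{\psi(t)}$ are distinct characters of $\ab\times\wh\ab$, so they are orthogonal with squared norm $|\ab|$. This gives the equality. The inequality follows from \eqref{eq:U3}.
\end{proof}

\subsection{The denoised matrices}\hfill\smallskip\\
Given $f$ with $\|f\|_2\le1$, we write from now on
\[
F=f\otimes\ol f,\qquad A_\eps=\mc{K}_\eps(F).
\]
Thus $\wh{A_\eps}$ has the argument of $\wh F$ and modulus $(|\wh F|-\eps)_+$. A matrix $M$ is self-adjoint exactly when $\wh M(t,\chi)=\chi(t)\ol{\wh M(-t,\ol\chi)}$ for all $t,\chi$. Shrinking the moduli preserves this relation, so $A_\eps$ is self-adjoint. Since $\|\wh F\|_2\le1$ and $(a-\eps)_+^p\le\eps^{p-2}a^2$ for $a\ge0$ and $1\le p\le2$, we have
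\begin{equation}\label{eq:A}
\|A_\eps\|_2,\ \|F-A_\eps\|_2\le1,\quad\|\wh F-\wh{A_\eps}\|_\infty\le\eps,\quad\|\wh{A_\eps}\|_1\le\eps^{-1},\quad\|\wh{A_\eps}\|_{4/3}\le\eps^{-1/2}.
\end{equation}
The last of these bounds already accounts for the structure of $f_\reg$.

\begin{lemma}\label{lem:dual}
For every $u\in\mb{C}^{\ab}$ we have $\|A_\eps u\|_{U^3}^*\le\eps^{-1/2}\|u\|_2$.
\end{lemma}

\begin{proof}
Let $g\in\mb{C}^{\ab}$. Lemma \ref{lem:conj} with $E=u\otimes\ol u$, the Cauchy--Schwarz inequality and \eqref{eq:U3} give
\[
\int|\langle W_wg,u\rangle|^4\ud w=\int|\langle W_zu,u\rangle|^2|\langle W_zg,g\rangle|^2\ud z\le\|u\|_2^4\|g\|_{U^3}^4.
\]
By H\"older's inequality, $|\langle A_\eps u,g\rangle|=|\langle A_\eps,g\otimes\ol u\rangle|\le\|\wh{A_\eps}\|_{4/3}\|u\|_2\|g\|_{U^3}$.
\end{proof}

\noindent The parameters $\eps$ and $\rho$ will be chosen as follows.

\begin{lemma}\label{lem:choice}\leavevmode
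\begin{enumerate}
\item[(i)] If $\eps_1\ge\dots\ge\eps_{J+1}>0$, then there is $j\le J$ such that $\|A_\eps-A_{\eps'}\|_2\le J^{-1/2}$ for all $\eps,\eps'\in[\eps_{j+1},\eps_j]$.
\item[(ii)] For all $\eps>0$ and $\rho_0\in(0,1)$, some $\rho\in[\rho_0/2,\rho_0]$ is at distance at least $\rho_0^3/20$ from every eigenvalue of $A_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\phi_j=(|\wh F|-\eps_{j+1})_+-(|\wh F|-\eps_j)_+$ are non-negative with sum at most $|\wh F|$. Hence $\sum_j\|\phi_j\|_2^2\le1$, and some $j$ has $\|\phi_j\|_2\le J^{-1/2}$. For $\eps,\eps'\in[\eps_{j+1},\eps_j]$ we have $|\wh{A_\eps}-\wh{A_{\eps'}}|\le\phi_j$, which proves (i).

Since $\|A_\eps\|_2\le1$, at most $4/\rho_0^2$ eigenvalues lie in $[\rho_0/2,\rho_0]$. They cut this interval into at most $5/\rho_0^2$ pieces. The midpoint of a longest piece satisfies (ii).
\end{proof}

\section{Obtaining the regularization from a spectral bound for the $U^3$-norm}\label{sec:reg}

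\noindent In this section we prove Theorem \ref{thm:reg}. We first establish the inequality announced in the introduction, and then apply it to an approximation of $f-f_\reg$.

\subsection{Eigenvalues control the $U^3$-norm}\hfill

\begin{proposition}\label{prop:key}
Let $\lambda\ge0$, $\kappa\in[0,1]$ and $\|r\|_2\le1$. Suppose that $r\otimes\ol r=B+E$, where $B$ is self-adjoint, $B\le\lambda I$, $\|B\|_2\le1$ and $\|\wh E\|_\infty\le\kappa$. Then
\[
\|r\|_{U^3}^8\le\lambda^2\|B\|_2^2+4\sqrt\kappa.
\]
\end{proposition}

\begin{proof}
Let $c(w)=|\langle W_wr,r\rangle|$. The point is to show that $c(w)$ rarely exceeds $\lambda$ by much. For every $u\in\mb{C}^{\ab}$ we have
\begin{equation}\label{eq:form}
|\langle u,r\rangle|^2=\langle Bu,u\rangle+\langle Eu,u\rangle.
\end{equation}
Let $B_+$ be obtained from $B$ by replacing its negative eigenvalues with $0$. Then $B\le B_+$, $B_+^2\le\lambda B_+$ and $\|B_+\|_2\le1$. Fix $w$, write $W=W_w$, and put
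\[
y=\langle B_+Wr,Wr\rangle,\qquad\alpha(w)=|\langle EWr,Wr\rangle|,\qquad\beta(w)=\|B_+WEW^*B_+\|_2.
\]
Taking $u=Wr$ in \eqref{eq:form} gives $c^2\le y+\alpha$. Next take $u=W^*B_+Wr$. For this vector,
\[
\langle u,r\rangle=y,\qquad\|u\|_2^2=\langle B_+^2Wr,Wr\rangle\le\lambda y,\qquad|\langle Eu,u\rangle|\le\beta.
\]
So \eqref{eq:form} gives $y^2\le\lambda^2y+\beta$, whence $y\le\lambda^2+\sqrt\beta$. We have shown that, at every $w$,
\begin{equation}\label{eq:pointwise}
c^2\le\lambda^2+\alpha+\sqrt\beta.
\end{equation}

By Lemma \ref{lem:conj} we have $\|\alpha\|_2\le\kappa$. For an orthonormal basis $(e_i)$ we have $\beta(w)^2=\sum_{i,j}|\langle EW_{-w}B_+e_i,W_{-w}B_+e_j\rangle|^2$, so the same lemma gives $\|\beta\|_2\le\kappa\|B_+\|_2^2\le\kappa$.

It remains to integrate \eqref{eq:pointwise} against $m=(c-\kappa)_+^2$. Since $c\le1$ and $c\le|\wh B|+\kappa$, we have $c^2\le m+2\kappa$ and $m\le\min(1,|\wh B|^2)$. In particular $\|m\|_1\le\|B\|_2^2$, and $\|m\|_p\le1$ for all $p\ge1$. By \eqref{eq:U3} and H\"older's inequality,
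\begin{align*}
\|r\|_{U^3}^8=\int c^4\le2\kappa+\int mc^2&\le2\kappa+\lambda^2\|m\|_1+\|m\|_2\|\alpha\|_2+\|m\|_{4/3}\|\beta\|_2^{1/2}\\
&\le\lambda^2\|B\|_2^2+3\kappa+\sqrt\kappa.\qedhere
\end{align*}
\end{proof}

\subsection{Removing the leading eigenvectors}\hfill\smallskip\\
We replace the spectral projection by a Bernstein polynomial, whose Fourier transform is controlled by \eqref{eq:young}. In the rest of the paper $\eta\in(0,1/3]$ is an accuracy parameter, and
\[
n=\lceil4\eta^{-3}\rceil,\qquad J=\lceil\eta^{-2}\rceil.
\]

\begin{lemma}\label{lem:poly}
Let $0<\eps\le\eta$, and let $\rho\in(0,1)$ be at distance at least $\eta$ from every eigenvalue of $A_\eps$. Let $Q$ be the orthogonal projection onto $\Eigen_\rho(A_\eps)^\perp$. Then there is a real polynomial $S$ in $A_\eps$ with $0\le S\le I$, $\|S-Q\|_\op\le\eta$ and $\|\wh S\|_1\le\eps^{-n}$.
\end{lemma}

\begin{proof}
Put $T=\frac12I+\frac14(A_\eps-\rho I)$ and $S=\sum_{0\le k<n/2}\binom nkT^k(I-T)^{n-k}$. Each eigenvalue $x$ of $T$ lies in $[0,1]$ and satisfies $|x-\frac12|\ge\eta/4$. On its eigenspace, $Q$ acts as $1_{x<1/2}$, and $S$ acts as the probability that a binomial variable with parameters $n,x$ is less than $n/2$. By Chebyshev's inequality these numbers differ by at most $4/(n\eta^2)\le\eta$. Finally, $\|\wh T\|_1$ and $\|\wh I-\wh T\|_1$ are at most $\frac34+\frac1{4\eps}\le\frac1{2\eps}$ by \eqref{eq:A}, so $\|\wh S\|_1\le2^n(2\eps)^{-n}$ by \eqref{eq:young}.
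\end{proof}

\begin{proposition}\label{prop:stable}
Under the assumptions of Lemma \ref{lem:poly}, suppose also that $\eta\le\frac25\rho^3$ and that $\|A_{\eps'}-A_\eps\|_2\le\eta$ for $\eps'=\eps^{4n+2}$. Then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
As $f_\reg\in\Eigen_\rho(A_\eps)$, we have $f_\reg=A_\eps u$ for some $u$ with $\|u\|_2\le1/\rho$. So the second bound in \eqref{eq:main} follows from Lemma \ref{lem:dual}.

For the first bound, take $Q$ and $S$ from Lemma \ref{lem:poly}, and put
\[
r=Sf,\qquad B=SA_{\eps'}S,\qquad E=S(F-A_{\eps'})S,\qquad B_0=SA_\eps S.
\]
Then $r\otimes\ol r=B+E$, with $\|r\|_2\le1$, $\|B\|_2\le1$ and $\|B-B_0\|_2\le\eta$. By \eqref{eq:young} and \eqref{eq:A},
\[
\|\wh E\|_\infty\le\eps^{2n+2}\le\eta^2,\qquad\|\wh{B_0}\|_1\le\eps^{-2n-1},\qquad\text{and so}\quad|\langle E,B_0\rangle|\le\eps\le\eta.
\]
On the eigenspace of $A_\eps$ with eigenvalue $\mu$, the matrix $B_0$ acts as $\mu s^2$, where $s\in[0,1]$, and $s\le\eta$ if $\mu\ge\rho$. Hence $B_0\le\rho I$. It follows that $B\le(\rho+\eta)I$ and that
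\[
\|B\|_2^2\le\langle B,B_0\rangle+\eta=\langle B_0r,r\rangle-\langle E,B_0\rangle+\eta\le\rho+2\eta.
\]
Proposition \ref{prop:key} now gives $\|r\|_{U^3}^8\le(\rho+2\eta)^3+4\eta\le(1.8^3+1.6)\rho^3\le8\rho^3$. Since $f-f_\reg=Qf$ and $\|Qf-r\|_{U^3}\le\|Qf-r\|_2\le\eta$, we conclude that
\[
\|f-f_\reg\|_{U^3}\le8^{1/8}\rho^{3/8}+\eta\le2\rho^{3/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $\eta=\rho_0^3/20$, $\eps_1=\eta$ and $\eps_{j+1}=\eps_j^{4n+2}$. Choose $j\le J$ by Lemma \ref{lem:choice}(i), put $\eps=\eps_j$, and choose $\rho$ by Lemma \ref{lem:choice}(ii). Since $\rho_0\le2\rho$ we have $\eta\le\frac25\rho^3$, so Proposition \ref{prop:stable} gives \eqref{eq:main}. Finally $\eps\ge\eta^{(4n+2)^J}\ge\eps_0$, because $n=O(\rho_0^{-9})$ and $J=O(\rho_0^{-6})$.
\end{proof}

\section{Obtaining quadratic characters from individual eigenvectors}\label{sec:char}

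\noindent For Theorem \ref{thm:char} we need two further facts. The first is that isolated eigenvectors of a denoised matrix are quadratic characters. The second will show that the range of $H$ nearly lies in $\Eigen_\rho(A)$, which yields both the isolation and the correlation with $f$.

\subsection{Isolated eigenvectors are quadratic characters}\hfill\smallskip\\
As in \cite{CGS}, let $\|M\|_{MA}=\max_t\sum_\chi|\wh M(t,\chi)|$. This norm dominates $\|\wh M\|_1$ and the largest modulus $\|M\|_\infty$ of an entry. It also dominates the $U^2$-dual norm of every diagonal, since $\|u\|_{U^2}^*=\|\wh u\|_{\ell^{4/3}}\le\|\wh u\|_{\ell^1}$. The proof of \eqref{eq:young} gives $\|MN\|_{MA}\le\|\wh M\|_1\|N\|_{MA}$. Arguing as for \eqref{eq:A} on each diagonal, we also have
\begin{equation}\label{eq:MA}
\|\mc{K}_\eps(u\otimes\ol u)\|_{MA}\le\eps^{-1}\max_t\|\Delta_tu\|_2^2\le\eps^{-1}\|u\|_\infty^2\|u\|_2^2.
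\end{equation}
The next lemma refines \cite[Proposition 3.4]{CGS}, which controls $\Delta_tv$ for most $t$. We reach every $t$ by putting a factor of $H$ on each side of the approximating polynomial.

\begin{lemma}\label{lem:isolated}
Let $L\ge1$, and let $H$ be self-adjoint with $\|H\|_\op\le1$ and $\|H\|_{MA}\le L$. Let $v$ be a unit eigenvector whose eigenvalue $\mu\ge\eta$ is simple and at distance at least $\eta$ from all others. Then there is a $\ab$-matrix $Y$ with
\[
\|v\otimes\ol v-Y\|_\infty\le\eta,\qquad\|Y\|_{MA}\le R(L,\eta):=\eta^{-2}L^2(2L^2)^k,
\]
where $k=\lceil4\eta^{-2}\log(L^2\eta^{-3})\rceil$. In particular $v$ is a quadratic character of complexity $R(L,\eta)$ and precision $\eta$.
\end{lemma}

\begin{proof}
Let $V=v\otimes\ol v$ and $T=\big(I-\frac14(H-\mu I)^2\big)^k$. Then $\|V-T\|_\op\le(1-\eta^2/4)^k\le\eta^3/L^2$, and $\|\wh T\|_1\le(2L^2)^k$ by \eqref{eq:young}. So $Y=\mu^{-2}HTH$ satisfies $\|Y\|_{MA}\le R(L,\eta)$. Since $V=\mu^{-2}HVH$, we have
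\[
|(V-Y)(x,y)|=\mu^{-2}\,\big|\big\langle(V-T)H(\cdot,y),H(\cdot,x)\big\rangle\big|\le\eta^{-2}L^2\|V-T\|_\op\le\eta.
\]
For the last claim, approximate each $\Delta_tv$ by the corresponding diagonal of $Y$.
\end{proof}

\subsection{Denoising nearly preserves the leading eigenspace}\hfill

\begin{lemma}\label{lem:range}
Let $P$ be an orthogonal projection of rank $d$, let $Q=I-P$, and suppose that $\|S-Q\|_\op\le\eta$ for some $S$ with $\|\wh S\|_1\le L$, where $L\ge1$. For every $\delta>0$ there is $\eps\in[\delta e^{-Ld^2/\eta},\delta]$ such that all $h$ with $\|h\|_2\le1$ satisfy
\[
\|Q\,\mc{K}_\eps(h\otimes\ol h)\|_2\le\sqrt{2\eta}+2\|Qh\|_2.
\]
\end{lemma}

\begin{proof}
Let $G(w)=\|PW_wP\|_2$ and $\Phi(\eps)=\int(G(w)-\eps)_+\ud w$. Summing the first identity in \eqref{eq:U3} over pairs from an orthonormal basis of the range of $P$ gives $\int G^2=d^2$. Hence $\int_0^\infty\Phi(\eps)\ud\eps=d^2/2$. The integral of $\eta/(L\eps)$ over the stated interval is $d^2$, so some $\eps$ in it has $L\eps\Phi(\eps)\le\eta$. (If $d=0$ this is trivial.)

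Suppose first that $Qh=0$, and write $h\otimes\ol h=H+E$ with $H=\mc{K}_\eps(h\otimes\ol h)$. Then $|\langle W_wh,h\rangle|\le G(w)$, so $\|\wh H\|_1\le\Phi(\eps)$. Also $QH=-QE$. Using \eqref{eq:young}, and \eqref{eq:A} for $h$, we obtain
\[
\|QH\|_2^2=-\langle QE,H\rangle\le|\langle SE,H\rangle|+\eta\le L\eps\Phi(\eps)+\eta\le2\eta.
\]

For general $h$ we apply this to $Ph$. Since $\|h\otimes\ol h-Ph\otimes\ol{Ph}\|_2\le2\|Qh\|_2$, it suffices to note that $\mc{K}_\eps$ is 1-Lipschitz for $\|\cdot\|_2$. Indeed, two complex numbers with moduli $a,b$ at angle $\theta$ have squared distance $(a-b)^2+2ab(1-\cos\theta)$, and denoising increases neither term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
We begin by choosing the parameters. Let $\gamma=\rho_0^3/20$ and $\eta=\rho_0^{22}$. Starting from $\delta_1=\eta$, define for $j\le J$
\[
a_j=\delta_j\exp(-\delta_j^{-n}\eta^{-2}),\qquad R_j=R(a_j^{-4},\eta),\qquad\delta_{j+1}=\min(a_j^{4n+2},\eta/R_j),
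\]
and let $\eps_0=\delta_{J+1}$. These numbers depend only on $\rho_0$. By Lemma \ref{lem:choice}(i) there is $j\le J$ such that, with $\delta=\delta_j$ and $\delta'=\delta_{j+1}$,
\begin{equation}\label{eq:stable}
\|A_\eps-A_{\eps'}\|_2\le\eta\quad\text{for all }\eps,\eps'\in[\delta',\delta].
\end{equation}
By Lemma \ref{lem:choice}(ii), choose $\rho\in[\rho_0/2,\rho_0]$ at distance at least $\gamma$ from the eigenvalues of $A_\delta$. Let $Q$ be the orthogonal projection onto $\Eigen_\rho(A_\delta)^\perp$, and let $d=|\Spec_\rho(A_\delta)|$, so that $d^2\le\rho^{-4}\le1/\eta$. By Lemma \ref{lem:poly} we may apply Lemma \ref{lem:range} with $L=\delta^{-n}$. Let $\eps\in[a_j,\delta]$ be the value that it provides.

By \eqref{eq:stable} and the min-max principle, the ordered eigenvalues of $A_\eps$ and $A_\delta$ differ by at most $\eta$. So $|\Spec_\rho(A_\eps)|=d$, and $\rho$ is at distance at least $\gamma-\eta\ge\eta$ from the eigenvalues of $A_\eps$. As $\eps^{4n+2}\ge\delta'$, Proposition \ref{prop:stable} gives \eqref{eq:main}.

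Now let $h,H,v$ be as in the theorem, and let $\mu\ge\rho^7$ be the eigenvalue of $v$. We bound $Qh$ by the usual perturbation argument (cf.\ \cite{DK}). Let $u_1,\dots,u_d$ be orthonormal eigenvectors of $A_\eps$ with eigenvalues $\lambda_i\ge\rho$. The eigenvalues of $A_\delta$ on the range of $Q$ are at most $\rho-\gamma$, so
\[
\gamma^2\sum_i\|Qu_i\|_2^2\le\sum_i\|(\lambda_iI-A_\delta)u_i\|_2^2=\sum_i\|(A_\eps-A_\delta)u_i\|_2^2\le\eta^2.
\]
Hence $\|Qh\|_2\le\eta/\gamma$ by Cauchy--Schwarz. Since $\rho_0\le1/10$, our choice of $\eps$ gives
\begin{equation}\label{eq:QH}
\|QH\|_2\le\sqrt{2\eta}+2\eta/\gamma\le2\rho_0^{11}\le\rho^8.
\end{equation}

Next we show that $v$ is a quadratic character. By \eqref{eq:QH} we have $\langle Hu,u\rangle\le\rho^8\|u\|_2^2$ on the range of $Q$, which has codimension $d$. So $H$ has at most $d$ eigenvalues above $\rho^8$, counted with multiplicity, and by hypothesis these are the elements of $\Spec_{\rho^7}(H)$. Thus $\mu$ is simple and at distance at least $\rho^7-\rho^8\ge\eta$ from all other eigenvalues. Moreover $h=A_\eps u$ with $\|u\|_2\le1/\rho$, so \eqref{eq:MA} applied to $f$ gives $\|h\|_\infty\le(\eps\rho)^{-1}$. Applied to $h$, it then gives $\|H\|_{MA}\le\eps^{-3}\rho^{-2}\le a_j^{-4}$. By Lemma \ref{lem:isolated}, $v$ is a quadratic character of complexity $R_j$ and precision $\eta\le\rho$. Here $R_j=O_\rho(1)$, because $\max_{i\le J}R_i$ stays bounded when $\rho_0$ is bounded away from $0$.

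Finally, let $V=v\otimes\ol v$ and take $Y$ from Lemma \ref{lem:isolated}. By \eqref{eq:stable} and \eqref{eq:A},
\[
|\langle F-A_\delta,V\rangle|\le\eta+|\langle F-A_{\delta'},V-Y\rangle|+|\langle F-A_{\delta'},Y\rangle|\le2\eta+\delta'R_j\le3\eta.
\]
By \eqref{eq:QH} we have $\|Qv\|_2=\|QHv\|_2/\mu\le\rho$. Therefore
\[
|\langle f,v\rangle|^2=\langle F,V\rangle\ge\langle A_\delta v,v\rangle-3\eta\ge\rho(1-\rho^2)-\rho^2-3\eta\ge\rho/2.\qedhere
\]
\end{proof}

\end{document}
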